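# Capacity Approximations for General Composite and Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider composite channels with side information at the receiver, built from an arbitrary family of memoryless channels with $d$ input letters. The family need not be degraded, ordered or finite. We show that single-letter superposition coding achieves the *expected capacity* within a factor $O(\log d)$, whatever the number of states. The same factor holds for the entire capacity region of a broadcast channel with degraded message sets and any number of receivers. In both problems the order $\log d$ is tight. We then determine how much the expected capacity can exceed the *outage capacity*. The worst-case ratio is $e\ln d-O(1)$ for degraded families and $\Theta(\log^2 d)$ for general families, and it is at most $2$ for binary inputs. Finally, the worst-case gain of a broadcast code over time division is $e\ln d-O(1)$ for private messages and $d^{1-o(1)}$ for general message sets.

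**Index Terms.** Composite channel, expected capacity, outage capacity, broadcast channel, degraded message sets, superposition coding, strong data processing.

## I. Introduction

A capacity theorem turns an operational quantity into an expression in the channel law. Shannon did this for memoryless channels [2], and Verdú and Han for general channels [3]. For a *composite channel*, whose state is drawn once and then held fixed, the Shannon capacity is set by the worst state. Effros, Goldsmith and Liang [1] therefore studied two alternatives. The *outage capacity* is the best average throughput of one fixed-rate code. The *expected capacity* lets the receiver decode a part of the message that depends on the state.

The first has a single-letter formula for memoryless components. The second is a weighted sum rate of a broadcast channel with one receiver per state [1, Theorem 1]. For degraded families it is achieved by superposition coding [4]–[6], also called layering or the broadcast strategy; see the survey [8]. Two questions remain for general families. How far can layering be from optimal? How much can any code gain over a single outage code?

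Both questions lead to open broadcast problems. If every state must decode a prefix of one bit stream, as in [7], the problem is broadcasting with degraded message sets. Körner and Marton solved it for two receivers [9]. With three receivers the natural extension of their scheme is suboptimal [10], and further improvements are needed as receivers are added [11]. For general messages, Marton's region was recently shown to be suboptimal already with two receivers [12]. The recent two-receiver formula of Salek and Smith [13] uses auxiliary alphabets of unbounded size, and they leave its computability open.

It is thus natural to seek approximations. These are known for Gaussian models. Tse and Yates bounded the additive gap for fading broadcast channels [14], and Jindal and Goldsmith bounded the gain of dirty-paper coding over time division [15]. Yoo, Liu, Shamai and Tian showed that the ratio of ergodic to expected capacity can be as large as the number of fading states [16]. For general channels, Beigi characterized when time division is optimal for two receivers [17]. Time division also gives a trivial approximation factor equal to the number of messages. We know of no earlier approximation for general channels whose factor is independent of the number of receivers and messages.

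We show that the size $d$ of the input alphabet alone controls these gaps, and we find their orders.

| Comparison | Worst-case ratio |
|---|---|
| Degraded-message-set capacity region to layered region | $\Theta(\log d)$ |
| Expected capacity to layered rate | $\Theta(\log d)$ |
| Layered rate to outage capacity | $e\ln d-O(1)$ |
| Expected capacity to outage capacity | $\Theta(\log^2 d)$ |

The main step is a converse that uses one chain of auxiliary variables for all receivers. The usual auxiliary variable contains the past outputs of one receiver, and so is of little use to the others. We instead reveal the letters of the codeword at random times. Each receiver's rate is charged to a window of times determined by its contraction coefficient, and these windows become the layers of a code.

Several ingredients are borrowed. Domination by erasure channels comes from the theory of strong data processing [18], [19]. Differentiating in the erasure parameter is the method of the area theorem [20]. Our examples use indirect decoding [10], priority encoding with MDS codes [21], the equal-revenue distributions of pricing theory [22], and local decoding of Reed–Muller codes [23].

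Section II gives the definitions. Section III treats superposition coding, and Section IV the outage capacity. Section V gives the examples that make the bounds tight. Section VI considers time division, and Section VII concludes. Proofs are in the appendices.

## II. Background

Rates are in nats, and $h$ is the binary entropy function. The input alphabet has $d\ge2$ letters and the output alphabet is finite. The state $S$ has an arbitrary distribution on a set $\mathcal S$ and is known only to the receiver. In state $s$ the channel is the memoryless channel $W_s$, with output $Y_s$, and $W_s$ is measurable in $s$.

We write $I(P,W)$ for mutual information and $C(W)$ for capacity. The compound capacity of a set $G$ of states is $C(G)=\max_P\inf_{s\in G}I(P,W_s)$.

**Definition 1 (Expected capacity [1]).** An encoder maps $\lfloor nR_t/\ln2\rfloor$ independent uniform bits to $X^n$. In state $s$ the receiver decodes $\lfloor nR_s/\ln 2\rfloor$ of them, with block error probability $P_e^{(n,s)}$. The indices of these bits depend only on $n$ and $s$. The *expected capacity* $C^e$ is the supremum of $\mathbb E R_S$ over code sequences with $\mathbb E P_e^{(n,S)}\to0$.

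**Definition 2 (Outage capacity).**
$$C^o=\sup_{P,\,r}\ r\Pr\{I(P,W_S)\ge r\}=\sup_G\ \Pr(G)\,C(G).$$

This is the supremum over $q$ of $(1-q)C_q$, where $C_q$ is the capacity versus outage $q$ of [1]; see [24] for the single-letter form of $C_q$.

**Definition 3 (Layered rates).** Let $G_1\supseteq\dots\supseteq G_m$ be sets of states. The rates $(R_1,\dots,R_m)$ are *layered* if there are finite random variables $(U_0,\dots,U_m)\to X\to Y_s$ with
$$R_j\le I(U_j;Y_s\mid U_0,\dots,U_{j-1})\qquad\text{for all }j\text{ and all }s\in G_j. \tag{1}$$
We denote the closure of the set of layered rates by $\mathcal R^\ell$. The *layered rate* $C^\ell$ is the supremum of $\sum_jR_j\Pr(G_j)$ over all such sets and rates.

Superposition coding with successive decoding achieves (1), with $U_0$ as a time-sharing variable [26]. The ensemble error probability vanishes in every state, hence also on average. Thus
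$$C^o\le C^\ell\le C^e.$$

When $\mathcal S$ is finite, we may regard the states as receivers and require message $j$ at every receiver in $G_j$. This is the broadcast channel with *degraded message sets*. We denote its capacity region by $\mathcal C$.

We measure the strength of a channel by its contraction coefficient
$$\eta(W)=\max_{x,x'}\ \sup_{0<\beta<1}\ \beta(1-\beta)\sum_y\frac{(W(y|x)-W(y|x'))^2}{\beta W(y|x)+(1-\beta)W(y|x')}\in[0,1], \tag{2}$$
and put $\eta_s=\eta(W_s)$. Let $E_a$ be the output of an erasure channel that reveals each letter of $X^n$ independently with probability $a$.

**Lemma 1.** *Let $\eta=\eta(W)$, and let $P_u$ be the uniform input distribution.*

*(a) If $(U,V)\to X\to Y$, then $I(U;Y|V)\le\eta\, I(U;X|V)$.*

*(b) If $(U,V)\to X^n\to Y^n$ and $a\ge\eta$, then $I(U;Y^n|V)\le I(U;E_a|V)$.*

*(c) $\eta\le e\,C(W)$ and $\eta\le 2d\,I(P_u,W)$.*

Part (a) is [19, Theorem 1] combined with the binary-input formula of [18, Appendix B]. Part (b) is also known [18]. Parts (b) and (c) are proved in Appendix A.

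## III. Superposition Coding

Throughout, let
$$\kappa=24\ln d+17 .$$
The following theorem converts an arbitrary block code into a single-letter layered code. It assumes no relation among the messages decoded in different states.

**Theorem 1.** *Let $X^n$ be any random input. For each $s$, let $M_s\to X^n\to Y_s^n$ with $M_s$ finite, and suppose that*
$$r_s=\tfrac1n\left[I(M_s;Y_s^n)-H(M_s|Y_s^n)\right]$$
*is measurable in $s$. Then for any $0=c_0<c_1<\dots<c_m$, the rates $(c_j-c_{j-1})/\kappa$ are layered for the sets $G_j=\{s:r_s\ge c_j\}$.*

The proof is in Appendix B. If $M_s$ is reliably decoded, then $r_s$ is essentially its rate. So whatever total rates a code delivers to the different states, a layered code delivers a fraction $1/\kappa$ of them to all states at once.

**Corollary 1.** *For every broadcast channel with degraded message sets, and for every composite channel, respectively,*
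$$\mathcal R^\ell\subseteq\mathcal C\subseteq\kappa\,\mathcal R^\ell,\qquad\qquad C^\ell\le C^e\le\kappa\,C^\ell .$$

*Proof.* Let $(R_j)$ be achievable, and omit messages of rate zero. Let $M_s$ consist of the messages required by receiver $s$, and put $c_j=(1-\epsilon)(R_1+\dots+R_j)$. For large $n$, Fano's inequality gives $r_s\ge c_j$ for all $s\in G_j$. By Theorem 1 the rates $(1-\epsilon)R_j/\kappa$ are layered.

For the second claim, let $M_s$ be the block of bits decoded in state $s$. Fano's inequality gives
$$R_s-\tfrac{3\ln2}{n}-2R_tP_e^{(n,s)}\le r_s\le R_t .$$
Take $c_j=j\epsilon$ for $j\le\lceil R_t/\epsilon\rceil$. Theorem 1 gives
$$\kappa C^\ell\ge\sum_j\epsilon\Pr\{r_S\ge j\epsilon\}\ge\mathbb E r_S-\epsilon .$$
Let $n\to\infty$ and then $\epsilon\to0$. ∎

Layered codes deliver prefixes of one stream. The same bounds therefore hold for the prefix version of the expected capacity studied in [7].

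## IV. Expected Capacity versus Outage Capacity

Call a family *ordered* if, of any two states, one is more capable than the other, meaning that $I(P,W_s)\ge I(P,W_{s'})$ for all $P$. Degraded and less noisy families are ordered.

**Theorem 2.**

*(a) Every composite channel satisfies $C^\ell\le (e\ln d)\,C^o$. Hence $C^e\le\kappa\,(e\ln d)\,C^o$.*

*(b) If the family is ordered, or if one input distribution achieves the capacity of every state, then $C^e\le (e\ln d)\,C^o$.*

*(c) If $d=2$, then $C^e\le2\,C^o$.*

The proof is in Appendix C. In the binary symmetric example of [1], the best outage code comes close to the expected capacity. Part (c) shows that a bounded gap is a general property of binary inputs, for every family and every state distribution.

It matters that the decoded indices in Definition 1 are fixed by the state. The variant in which they may depend on the output is also considered in [1], and no such bound holds for it. For example, take a binary erasure channel that reveals a letter with probability $2^{-k}$, where the state $k\in\{1,\dots,K\}$ has probability proportional to $2^k$. Uncoded transmission then delivers at least $K/2$ times the outage capacity.

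## V. Examples

### A. A degraded family

Let the inputs be $1,\dots,d$, and put $\epsilon_k=\epsilon^{d-k}$ for $k=1,\dots,d-1$. Given $X$, let $N_1,\dots,N_{d-1}$ be independent bits with
$$\Pr\{N_k=1|X\}=\epsilon_k\mathbf 1\{X=k\}.$$
State $k$ observes $(N_1,\dots,N_k)$ and has probability $c/\epsilon_k$, where $c$ is a normalizing constant. This family is degraded.

We let $\epsilon\to0$. If $\Pr\{X=k\}=p$, then
$$I(X;N_k)=h(p\epsilon_k)-p\,h(\epsilon_k)=\epsilon_kp\ln(1/p)+O(\epsilon_k^2).$$
Hence $C(W_k)=(1+o(1))\epsilon_k/e$. The states $k,\dots,d-1$ have total probability $(1+o(1))c/\epsilon_k$, so $C^o\le(1+o(1))c/e$.

Now take $X$ uniform, $U_k=\mathbf 1\{X=k\}$ and $G_k=\{k,\dots,d-1\}$. Condition (1) holds with
$$R_k=I(U_k;N_k|U_1,\dots,U_{k-1})=(1+o(1))\frac{\epsilon_k}{d}\ln(d-k+1).$$
Summing over $k$ gives
$$\liminf_{\epsilon\to0}\frac{C^\ell}{C^o}\ge\frac{e\ln d!}{d}\ge e(\ln d-1). \tag{3}$$
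So the factor $e\ln d$ in Theorem 2(a) and (b) is sharp up to the additive constant $e$.

### B. A family on which layering fails

Fix integers $L,J\ge1$, and put $N=16^L$. An input is a pair $(x,b)$, with a *link* $x\in\{1,\dots,N\}$ and signs $b\in\{\pm1\}^J$.

A state is a triple $(j,a,A)$, where $1\le j\le J$, $1\le a\le L$, and $A$ is a set of $16^a$ links. The output is $Y\in\{\pm1\}$, with
$$\mathbb E[Y\mid x,b]=\sigma_{ja}\,b_j\,\mathbf 1\{x\in A\},\qquad\sigma_{ja}^2=4^{-a-jL}.$$
Put $v_{ja}=\sigma_{ja}^216^a/N$. The pair $(j,a)$ has probability $c/v_{ja}$, where $c$ is a normalizing constant. Given $(j,a)$, the set $A$ is uniform.

**Theorem 3.** *This channel has $C^o\le10c/3$. There is a code with which each state $(j,a,A)$ decodes a prefix of rate $v_{ja}/4$ of one bit stream. Hence $C^e\ge cJL/4$.*

The proof is in Appendix D. The $J$ signs carry $J$ separate codes. Each code serves $L$ scales of rate at once, by mixing MDS-coded pieces of $L$ messages on every link.

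For $d\ge256$, choose $L=\lfloor(\log_2d)/8\rfloor$ and $J=4L$. Repeat input letters to make their number exactly $d$. Theorems 2(a) and 3 give
$$\frac{C^e}{C^o}\ge\frac{3L^2}{10}=\Omega(\log^2d),\qquad\frac{C^e}{C^\ell}\ge\frac{3L^2}{10\,e\ln d}=\Omega(\log d).$$

The code uses degraded message sets, with the sets $G_i$ formed by ordering the states by $v_{ja}$. Its rate vector has $\sum_i R_i\Pr(G_i)=cJL/4$, while this sum is at most $C^\ell$ on $\mathcal R^\ell$. So both bounds in Corollary 1 have the right order, as does the bound on $C^e$ in Theorem 2(a).

## VI. Time Division and General Message Sets

Let $\mathcal S$ be finite, and suppose each set $G$ of receivers requires an independent message of rate $R_G$. Time division achieves $\sum_GR_G/C(G)\le1$, where terms with $R_G=0$ are omitted. The largest achievable value of this sum is the factor by which the capacity region exceeds time division.

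**Theorem 4.**

*(a) With private messages only, $\sum_sR_s/C(W_s)\le e\ln d$. No constant below $e(\ln d-1)$ is valid for all channels.*

*(b) With general messages, $\sum_GR_G/C(G)\le2d\ln d$. There are channels with binary outputs for which the sum is $d^{1-o(1)}$.*

The proof is in Appendix E. Part (b) shows that the bounds of Section IV do not follow from a comparison of the whole capacity region with time division, since that gap is nearly linear in $d$.

## VII. Conclusions

For composite channels with $d$ inputs, layering can improve on outage coding by a factor of order $\log d$. General codes can improve on layering by a second such factor. Both gains can occur on one channel, and neither order can be exceeded. The same argument approximates the capacity region with degraded message sets for any number of receivers.

These results are approximations, and they do not give an exact formula for the expected capacity. The constants in $\kappa$ are not optimized, so Corollary 1 improves on time division only when there are more than $\kappa$ messages. Input cost constraints are not covered. It remains open whether a richer single-letter scheme can achieve a factor that does not grow with $d$.

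## Appendix A: Proof of Lemma 1

*Part (b).* Replace the outputs $Y_i$ by erasure outputs one at a time. At step $i$, let $V'$ consist of $V$ and the current outputs at all other positions. Part (a) gives $I(U;Y_i|V')\le aI(U;X_i|V')$. The right side is the information given by the erasure output at position $i$. So no replacement decreases the total information.

*Part (c).* Fix $x,x'$ and $\beta$ in (2). By symmetry we may assume $\beta\le1/2$. Let $P^*$ put mass $\alpha=1/e$ on $x$ and $1-\alpha$ on $x'$.

Fix an output $y$, and write $a=W(y|x)$, $b=W(y|x')$ and $m_t=ta+(1-t)b$. We may assume $a\neq b$. This output contributes
$$\iota=\alpha a\ln a+(1-\alpha)b\ln b-m_\alpha\ln m_\alpha$$
to $I(P^*,W)$. It contributes $(a-b)^2/D$ to the expression in (2), where $D=a/(1-\beta)+b/\beta$. We show that $e\iota\ge(a-b)^2/D$.

By Cauchy–Schwarz, $D\ge(\sqrt a+\sqrt b)^2$. If $a\le b$, then $D$ is nonincreasing in $\beta\in(0,1/2]$, so $D\ge2(a+b)$.

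The second derivative of $m_t\ln m_t$ is $(a-b)^2/m_t$. Therefore
$$\iota=\int_0^1\min(t,\alpha)\,(1-\max(t,\alpha))\,\frac{(a-b)^2}{m_t}\,dt .$$
The weight is a triangle with area $\alpha(1-\alpha)/2$ and centroid $(1+\alpha)/3$. Jensen's inequality gives
$$e\iota\ge\frac{(a-b)^2}{1.45a+1.73b}.$$
This settles the case $a\le b$.

For $a>b$, scale so that $a=1$ and $b=u^2$. If $u\ge1/4$, then $1.45+1.73u^2\le(1+u)^2\le D$, and we are done. If $u<1/4$, put $w=(e-1)u^2$. Using $(1+w)\ln(1+w)\le w+w^2/2$ and $u\ln(1/u)\le1/e$, we get
$$e\iota=1+w+2w\ln u-(1+w)\ln(1+w)\ge1-1.3u\ge(1-u)^2\ge\frac{(a-b)^2}{D}.$$

Summing over $y$ shows that $\eta\le eI(P^*,W)$ for some pair $x,x'$. This is the first claim. The distribution $P_u$ is a mixture in which $P^*$ has weight $1/(d(1-\alpha))$. Concavity then gives $I(P_u,W)\ge\eta/((e-1)d)\ge\eta/(2d)$. ∎

## Appendix B: Proof of Theorem 1

### A. Revealing the codeword

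Give each index $i$ a unit exponential clock, independent of everything else. Let $Z_t$ list the pairs $(i,X_i)$ whose clocks have rung by time $t$, and put $Z_\infty=X^n$. Then $Z_t$ is distributed as $E_{1-e^{-t}}$. For $t<t'$, the list $Z_t$ is a random thinning of $Z_{t'}$.

Let $\tilde Z_\tau$ be built from fresh clocks. The union of $Z_t$ and $\tilde Z_\tau$ is distributed as $Z_{t+\tau}$, and the way it splits into the two lists carries no further information. Taking $\tau$ small shows that
$$\frac d{dt}I(V;Z_t)=\sum_iI(V;X_i|Z_t) \tag{4}$$
whenever $(V,X^n)$ is independent of the clocks of $Z$.

Let $T$ be uniform on $\{1,\dots,n\}$. Put $X=X_T$ and $V_t=(T,Z_t)$, and let $Y_s$ be the output of $W_s$ with input $X$. Define
$$\Phi(t)=H(X|V_t)=\frac1n\sum_iH(X_i|Z_t).$$
This function is nonincreasing, with $\Phi(0)\le\ln d$ and $\Phi(\infty)=0$.

Put $u_k=d^{-2k}$ for $k\ge0$ and $u_{-1}=\infty$. Divide the states into classes
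$$\mathcal S_k=\{s:u_{k+1}<\eta_s\le u_k\},\qquad k\ge0 .$$
A state with $\eta_s=0$ has $r_s\le0$ and can be ignored. For $s\in\mathcal S_k$ define
$$g_s=I(V_{u_{k-1}};Y_s\mid V_{u_{k+2}}),\qquad\Delta_k=\Phi(u_{k+2})-\Phi(u_{k-1}),$$
$$\theta_k=2\sum_{l\ge k+2}u_l\,[\Phi(u_{l+2})-\Phi(u_{k-1})].$$
By Lemma 1(a),
$$g_s\le u_k\Delta_k. \tag{5}$$

### B. A bound for each state

We claim that
$$r_s\le g_s+\theta_k/2\qquad\text{for }s\in\mathcal S_k. \tag{6}$$

Put $\tau=u_{k-1}/2$ and $\beta=u_{k+2}$, and write $Y^n$ for $Y_s^n$. We have $1-e^{-\tau}\ge u_k\ge\eta_s$. Indeed, $\tau=\infty$ if $k=0$, and otherwise $\tau\ge2u_k$ with $u_k\le1/4$. Lemma 1(b) gives
$$nr_s\le I(M_s;Z_\tau)-H(M_s|Y^n)\le I(Y^n;Z_\tau)=I(Y^n;Z_\beta)+I(Y^n;Z_\tau|Z_\beta).$$

For the first term, apply Lemma 1(b) with $U=Z_\beta$, and then (4):
$$I(Y^n;Z_\beta)\le I(\tilde Z_\tau;Z_\beta)=n\int_0^\beta[\Phi(t)-\Phi(t+\tau)]\,dt .$$
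Here $t+\tau\le u_{k-1}$. Splitting the integral into the intervals $(u_{l+1},u_l]$ for $l\ge k+2$ bounds the right side by $n\theta_k/2$.

For the second term, the chain rule gives
$$
\begin{aligned}
I(Y^n;Z_\tau|Z_\beta)&\le\sum_i\left[I(Y_i;Z_\tau|Z_\beta)+I(Y_i;Y^{i-1}|Z_\beta,Z_\tau)\right]\\
&\le\sum_i\left[I(Y_i;Z_\tau|Z_\beta)+I(Y_i;\tilde Z_\tau|Z_\beta,Z_\tau)\right]\\
&=\sum_iI(Y_i;Z_{2\tau}|Z_\beta)=ng_s .
\end{aligned}
$$
The second inequality is Lemma 1(b) on the first $i-1$ letters, with $U=Y_i$, followed by enlarging the erasure output to all letters. This proves (6).

### C. Properties of the thresholds

Keeping one term of the sum that defines $\theta_k$ gives
$$\theta_k\ge2u_{k+2}\Delta_k,\qquad\qquad\theta_k\ge2u_l\Delta_l\quad(l\ge k+3). \tag{7}$$

For each $i\ge2$, the sum $\sum_k[\Phi(u_{k+i+2})-\Phi(u_{k-1})]$ splits into $i+3$ telescoping series, each at most $\ln d$. Therefore
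$$\sum_k\frac{2d\,\theta_k}{u_{k+1}}\le4d\ln d\sum_{i\ge2}(i+3)d^{2-2i}\le\frac{256}{9}\cdot\frac{\ln d}{d}<11. \tag{8}$$

Write $\rho_j=c_j-c_{j-1}$ and $\Lambda=1+4\ln d$, so that $\kappa=6\Lambda+11$. Call layer $j$ *heavy for class $k$* if
$$\theta_k<c_j\le2u_k\Delta_k .$$
Only finitely many classes have a heavy layer. By (7), the values $c_j$ of the layers heavy for one class lie within a factor $d^4$ of each other. Since $\rho_j/c_j\le1$, and $\rho_j/c_j\le\ln(c_j/c_{j-1})$ for $j>1$,
$$\sum_{j\text{ heavy for }k}\frac{\rho_j}{c_j}\le\Lambda. \tag{9}$$
Also by (7), if $l\ge k+3$, then every layer heavy for $l$ strictly precedes every layer heavy for $k$.

### D. The auxiliary variables

We time-share among four modes. The variable $U_0$ records the mode and all random selections of layers made below.

*Window modes.* For each $\nu\in\{0,1,2\}$ there is a mode of probability $2\Lambda/\kappa$, with input $X=X_T$. Each class $k\equiv\nu\pmod3$ independently selects at most one of its heavy layers, choosing $j$ with probability $\rho_j/(\Lambda c_j)$. This is possible by (9). If class $k$ selects $j$, set $U_j=V_{u_{k-1}}$. Layers not selected are constant. By the ordering above, no layer is selected twice.

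*Uniform mode.* This mode has probability $11/\kappa$, and its input is uniform. Select at most one layer, choosing $j$ with probability
$$\frac1{11}\sum_{k:\,c_j\le\theta_k}\frac{2d\,\rho_j}{u_{k+1}} .$$
By (8), these probabilities sum to at most one. The selected layer equals the input, and the others are constant.

Now fix $j$ and a state $s\in\mathcal S_k$ with $r_s\ge c_j$. We verify (1) at rate $\rho_j/\kappa$.

Suppose first that $c_j\le\theta_k$. Lemma 1(c) gives $I(P_u,W_s)\ge u_{k+1}/(2d)$. So the uniform mode contributes at least
$$\frac{11}\kappa\cdot\frac{2d\rho_j}{11u_{k+1}}\cdot\frac{u_{k+1}}{2d}=\frac{\rho_j}\kappa .$$

Suppose instead that $c_j>\theta_k$. Then (6) gives $g_s\ge c_j/2$, and by (5) layer $j$ is heavy for $k$. Consider the window mode $\nu\equiv k$, on the event that class $k$ selects $j$.

The earlier nonconstant layers were selected by classes $l\ge k+3$. They are therefore variables $V_t$ with $t\le u_{k+2}$, which are thinnings of $V_{u_{k+2}}$. Hence the conditional information of $U_j$ on this event is at least $g_s$. The contribution is at least
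$$\frac{2\Lambda}\kappa\cdot\frac{\rho_j}{\Lambda c_j}\cdot\frac{c_j}2=\frac{\rho_j}\kappa .$$
All other contributions are nonnegative, so (1) holds. ∎

## Appendix C: Proof of Theorem 2

*Part (a).* Let $\lambda$ be a finitely supported distribution on $G_j$. Let $W_\lambda$ be the channel that draws $s$ from $\lambda$ and outputs $(s,Y_s)$. Write $U^{j-1}=(U_0,\dots,U_{j-1})$. Averaging (1) over $\lambda$ and applying Lemma 1(a) and (c) gives
$$R_j\le e\,C(W_\lambda)\,I(U_j;X|U^{j-1}).$$
By the minimax theorem, $\inf_\lambda C(W_\lambda)=C(G_j)$. Since $\Pr(G_j)C(G_j)\le C^o$,
$$\sum_jR_j\Pr(G_j)\le e\,C^o\sum_jI(U_j;X|U^{j-1})\le(e\ln d)\,C^o .$$
The bound on $C^e$ now follows from Corollary 1.

For the other parts we use a bitwise form of the standard converse for erasure broadcast channels.

**Lemma 2.** *Let $X^n$ be generated from independent uniform bits. Suppose that $K$ of them, $b_1,\dots,b_K$, satisfy $H(b_i|E_{a_i})\le h(\epsilon)$ with $\epsilon<1/2$. Then*
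$$\sum_i\frac1{a_i}\le\frac{n\ln d}{\ln2-h(\epsilon)} .$$

*Proof.* The hypothesis forces $a_i>0$. Order the bits so that $a_1\le\dots\le a_K$.

For any $V$, the function $a\mapsto I(X^n;E_a|V)$ vanishes at zero. Its derivative is $\sum_tH(X_t|V,E_a^{(t)})$, where $E_a^{(t)}$ omits position $t$. This derivative is nonincreasing and at most $n\ln d$. Hence
$$F_i(a)=I(X^n;E_a|b_1,\dots,b_i)/a$$
is nonincreasing and lies in $[0,n\ln d]$. With $a_{K+1}=1$,
$$\frac{\ln2-h(\epsilon)}{a_i}\le\frac{I(b_i;E_{a_i}|b_1,\dots,b_{i-1})}{a_i}=F_{i-1}(a_i)-F_i(a_i)\le F_{i-1}(a_i)-F_i(a_{i+1}).$$
The sum telescopes. ∎

Take a code sequence as in Definition 1. By Markov's inequality, there are $\epsilon_n\to0$ such that the states with $P_e^{(n,s)}>\epsilon_n$ have probability at most $\epsilon_n$. Discarding them loses at most $\epsilon_nR_t$ in expected rate.

For each bit decoded in some remaining state, let $a_i$ be the infimum of $\eta_s$ over the remaining states that decode it. Fano's inequality, Lemma 1(b) and continuity in $a$ give $H(b_i|E_{a_i})\le h(\epsilon_n)$. The states that decode bit $i$ have probability at most $\Pr\{\eta_S\ge a_i\}$. Lemma 2 therefore yields
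$$C^e\le(\ln d)\,\sup_{a>0}\ a\Pr\{\eta_S\ge a\}. \tag{10}$$

*Part (b).* Let $G=\{s:\eta_s\ge a\}$. By Lemma 1(c), the compact sets $\{P:I(P,W_s)\ge a/e\}$, $s\in G$, are nonempty. Under either hypothesis they have a common point; in the ordered case this is because they are nested. Thus $C(G)\ge a/e$ and $a\Pr(G)\le eC^o$. Now apply (10).

*Part (c).* For every binary-input channel, $I(P_u,W)\ge\frac{e\ln2}{2}C(W)$. This result is due to Majani; see [25]. It gives $C(G)\ge a(\ln2)/2$, so $a\Pr(G)\le2C^o/\ln2$. Again apply (10). ∎

## Appendix D: Proof of Theorem 3

### A. The outage capacity

Fix a rate $r>0$ and an input distribution $P$, and let $w$ be the distribution of the link. Compare each row of the channel with the uniform output, and bound relative entropy by $\chi^2$ divergence. In state $s=(j,a,A)$ this gives
$$I(P,W_s)\le\sigma_{ja}^2\,w(A).$$

Fix $(j,a)$, and put $t=r/\sigma_{ja}^2$ and $\mu=16^a/N$. Then $r\Pr(j,a)=ct/\mu$. A given link lies in $A$ with probability $\mu$, and two given links with probability at most $\mu^2$. If $w(A)\ge t$, then $\sum_{x\in A}\min(w_x,t)\ge t$. Markov's inequality applied to the square of this sum gives
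$$\Pr\{w(A)\ge t\}\le\min\Big\{1,\ \frac{\mu\sum_x\min(w_x,t)^2+\mu^2}{t^2}\Big\}.$$

Put $\psi(y)=\min(y,1/y)$. The contribution of $(j,a)$ to $r\Pr\{I(P,W_S)\ge r\}$ is then at most
$$c\Big[\sum_{x:\,w_x>0}w_x\,\psi(t/w_x)+\psi(t/\mu)\Big].$$

We have $t=r4^{jL+a}$ and $t/\mu=rN4^{jL-a}$. In each expression, distinct pairs $(j,a)$ give distinct exponents. Also, $\sum_{k\in\mathbb Z}\psi(4^ky)\le5/3$ for every $y>0$. Summing over $(j,a)$ gives $C^o\le10c/3$.

### B. The code

Let $n=N\nu$, and use each link $\nu$ times according to a fixed schedule. The output in state $(j,a,A)$ depends only on the $j$th sign, so we construct a separate code for each $j$. Fix $j$ and put $\gamma=4^{-jL}/2$.

*Encoding.* Let $k_a=\lfloor\nu\gamma4^{-a}/(2\ln2)\rfloor$. Cut consecutive messages $M_1,\dots,M_L$ from the start of the bit stream, with $M_a$ consisting of $16^a$ symbols of the field of size $2^{k_a}$. The rate of $M_a$ tends to $\gamma4^a/(2N)=v_{ja}/4$.

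For large $\nu$, encode $M_a$ with a Reed–Solomon code of length $N$ and dimension $16^a$. Give one symbol, called its *piece*, to each link. On each link, draw an independent uniform word in $\{\pm1\}^\nu$ for every tuple of $L$ pieces. Send the word of the actual tuple on the $j$th sign.

*Decoding.* In state $(j,a,A)$, each link in $A$ is a binary symmetric channel with crossover probability $p=(1-\sigma_{ja})/2$. Its capacity is at least $\sigma_{ja}^2/2=\gamma4^{-a}$. Choose $\xi>0$ with $p+\xi<1/2$ and
$$\ln2-h(p+\xi)\ge0.9\,\gamma4^{-a}.$$
Call a word *acceptable* if it is within Hamming distance $\nu(p+\xi)$ of the word received on its link.

The decoder first finds the unique $(M_1,\dots,M_{a-1})$ for which every link in $A$ has an acceptable word consistent with these messages. On each link it then finds the unique such word.

*Error analysis.* The transmitted words are all acceptable with probability tending to one. Any other word is acceptable with probability at most $\exp(-0.9\,\nu\gamma4^{-a})$.

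Given the first $a-1$ pieces on a link, the number of possible words is at most
$$\exp\Big(\sum_{l\ge a}\tfrac12\nu\gamma4^{-l}\Big)\le\exp\big(\tfrac23\nu\gamma4^{-a}\big).$$
So the probability that one of them is both untransmitted and acceptable is at most $\exp(-\frac7{30}\nu\gamma4^{-a})$. Hence the second decoding step succeeds with probability tending to one, provided the first does.

Consider a wrong value of $(M_1,\dots,M_{a-1})$. It has some wrong message $M_l$ with $l<a$, whose pieces agree with the true ones on fewer than $16^{a-1}$ links. So it has a wrong piece on at least $\frac{15}{16}16^a$ links of $A$. The links have independent codebooks and noise. This value therefore passes the test with probability at most
$$\exp\big(-\tfrac{15}{16}\cdot\tfrac7{30}\,\nu\gamma4^a\big)=\exp\big(-\tfrac7{32}\nu\gamma4^a\big).$$
There are at most $\exp(\frac16\nu\gamma4^a)$ wrong values, and $1/6<7/32$. So the first step also succeeds with probability tending to one.

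The decoder now has $M_1,\dots,M_{a-1}$ and $16^a$ pieces of $M_a$, which determine $M_a$. There are finitely many states, so one deterministic sequence of codes works for all of them. The expected rate is at least
$$\sum_{j,a}\frac c{v_{ja}}\cdot\frac{v_{ja}}4=\frac{cJL}4.\qquad∎$$

## Appendix E: Proof of Theorem 4

*Upper bounds.* Represent the messages by bits, and put $a_G=\min_{s\in G}\eta_s$. By Fano's inequality and Lemma 1(b), each bit of the message for $G$ satisfies the hypothesis of Lemma 2 with $a_i=a_G$ and $\epsilon\to0$. Hence
$$\sum_GR_G/a_G\le\ln d .$$
Lemma 1(c) gives $a_{\{s\}}\le eC(W_s)$ and $a_G\le2d\,C(G)$. This proves both upper bounds.

*Lower bound in (a).* In Section V-A, regard layer $k$ as a private message for receiver $k$. Then $\sum_kR_k/C(W_k)\to e\ln(d!)/d\ge e(\ln d-1)$.

*Lower bound in (b).* Fix $t\ge2$, and let $Q=2^k$ and $N=Q^t$. An input is a pair $(x,b)\in\mathbb F_Q^t\times\{0,1\}$, so $d=2N$. For each point $z$ and each line through $z$ there is a receiver. It observes $b\,\mathbf 1\{x\in A\}$, where $A$ is that line with $z$ removed. Let $G_z$ be the set of receivers belonging to $z$.

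The sets $A$ of these receivers partition the points other than $z$. Under any input distribution, one of them therefore has probability at most $(Q-1)/(N-1)\le Q/N\le1/2$. Hence
$$C(G_z)\le h(Q/N)\le(Q/N)(1+\ln N).$$

The polynomials of total degree at most $Q-2$ form a space of functions of dimension $K=\binom{Q-2+t}{t}$. Choose $K$ points at which their values can be prescribed freely. For each such point $z$, let the message for $G_z$ be $f(z)$.

Send each value $f(x)$ in $k$ channel uses with first coordinate $x$. A receiver in $G_z$ learns $Q-1$ values of $f$ on a line through $z$, and recovers $f(z)$ by interpolation. Every message has rate $(\ln2)/N$, so
$$\sum_G\frac{R_G}{C(G)}\ge\frac{K\ln2}{Q(1+\ln N)}=\Omega_t\Big(\frac{d^{1-1/t}}{\ln d}\Big).$$
For other values of $d$, take the largest $Q$ with $2Q^t\le d$ and repeat input letters. Since $t$ is arbitrary, the claim follows. ∎
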